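\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\capa}{cap}
\newcommand{\topic}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{The fastest decay that a time-dependent damping term can produce
in a second order evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast all solutions to $u''+2\delta(t)u'+Au=0$ can be made to
decay by a choice of $\delta(t)\geq0$. For a positive self-adjoint operator
$A$, decay faster than every exponential is possible if and only if the
spectrum avoids the origin and has zero logarithmic capacity. For discrete
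spectra we find, up to constants, the best rate that the size of the
eigenvalues can guarantee.

For the wave equation in any smooth bounded domain of dimension $d\geq2$ we
obtain the rate $\exp(-ct^{d/(d-1)})$, and we prove that it is optimal for
almost every potential. A string admits every rate, and the sharp waiting
time is its length. Planar plates admit the rate $\exp(-\exp(\exp(ct)))$,
which is optimal among operators obeying the same Weyl law.

\medskip
\noindent\textbf{Mathematics Subject Classification 2020:}
35B40, 35L90, 93D23, 34A55.
\end{abstract}

\section{Introduction}

Let $A$ be a self-adjoint, nonnegative and injective operator on a Hilbert
space $H\neq\{0\}$. This paper is about the problem
\begin{equation}\label{eqn:main}
u''(t)+2\delta(t)u'(t)+Au(t)=0,\qquad u(0)\in D(A^{1/2}),\quad u'(0)\in H.
\end{equation}
A \emph{damping coefficient} is any nonnegative
$\delta\in L^1_{\rm loc}([0,+\infty))$. We measure its performance by
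\[
\E_\delta(t):=\sup_{u\neq0}
\frac{|u'(t)|^2+|A^{1/2}u(t)|^2}{|u'(0)|^2+|A^{1/2}u(0)|^2},
\]
where $u$ ranges over solutions, and we ask how fast $\E_\delta(t)$ can tend
to zero.

\topic{Motivation and related literature}

Constant coefficients give at best a fixed exponential rate, because of
overdamping. For a string, Castro and Cox~\cite{CC} removed this limitation
by means of coefficients that depend on the space variable and approach
$1/x$ (see also~\cite{FHS}).

The time-dependent problem was introduced by Ghisi, Gobbino and
Haraux~\cite{GGH}. If $A$ has finitely many eigenvalues $\lambda_k^2$, they
obtain any prescribed rate after the time $\frac\pi2\sum1/\lambda_k$, and
this extends to convergent series. If the eigenvalues form any increasing
unbounded sequence, they obtain some rate faster than all exponentials. For
the wave equation their rate is $\exp(-ct^2/\log t)$ in dimension one, and
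$\exp(-ct^{2d/(2d-1)})$ in dimension $d\geq2$.

They ask whether in infinite dimension there is a limit to the achievable
rates, whether their rates for waves and plates are optimal, and what happens
for continuous spectra. As far as we know, these questions have remained open
and those rates have not been improved. Later works such as~\cite{GG} study
prescribed oscillating coefficients.

\topic{Abstract equations}

We show that the property behind superexponential decay is zero capacity of
the spectrum (Theorem~\ref{thm:cap}). For discrete spectra we give an
explicit rate, and we prove that it becomes optimal after an arbitrarily
small relative perturbation of the operator (Theorem~\ref{thm:rate}). For
every system with $n$ frequencies we determine the minimal waiting time up to
a factor of order $\log\log n$ (Theorem~\ref{thm:system}).

\topic{Waves and plates}

We improve every rate in the table of~\cite[Section~5]{GGH} that was not
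already arbitrary. For waves we prove matching bounds from below in every
dimension. Plates in dimension two are a critical case, where a new
construction gives a triple exponential. This rate is not an artifact of the
method: for the operator $\Delta^2+1+x_3^2$ on the two-sphere no damping
coefficient does better.

\topic{Perspectives and open problems}

We do not determine the optimal rate for an individual plate in a planar
domain, and for plates in dimension $d\geq3$ we prove optimality only for
almost every box. We do not know whether the factor $\log\log n$ in
Theorem~\ref{thm:system} is needed. The constants in the exponents are not
optimized.

\topic{Structure of the paper}

Section~\ref{sec:statements} contains the abstract statements,
section~\ref{sec:heuristics} the ideas and their origins, and
section~\ref{sec:proofs} the proofs. Waves and plates are treated in
section~\ref{sec:applications}.

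\section{Statements}\label{sec:statements}

Let $\Lambda$ be the spectrum of $A^{1/2}$, whose elements we call
frequencies. Define $M_\delta(t,\lambda)$ by
\begin{equation}\label{eqn:M}
\partial_tM_\delta=
\begin{pmatrix}0&\lambda\\-\lambda&-2\delta(t)\end{pmatrix}M_\delta,
\qquad M_\delta(0,\lambda)=I.
\end{equation}
For real $\lambda$ this evolution is contractive. The spectral theorem,
applied to $(A^{1/2}u,u')$, gives
$\E_\delta(t)=\sup_{\lambda\in\Lambda}\|M_\delta(t,\lambda)\|^2$. For
$F\subseteq[0,+\infty)$ we set
\[
\Phi(F,T):=\inf_\delta\,\sup_{\lambda\in F}\|M_\delta(T,\lambda)\|^2,
\qquad
\tau(F):=\inf\{T>0:\Phi(F,T)=0\}.
\]

The number $\tau(\Lambda)$ is the \emph{minimal waiting time}. If
$T>\tau(\Lambda)$, then for every nonincreasing $\varphi>0$ there is a smooth
$\delta$ such that $\E_\delta(t)\leq\varphi(t)$ for all $t\geq T$
(Lemma~\ref{lemma:rules}). If $T<\tau(\Lambda)$ this is false. If
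$\tau(\Lambda)=+\infty$, then $\Phi(\Lambda,t)$ is a positive rate that no
coefficient can beat.

We say that a rate $\varphi$ is \emph{achievable} if some $C^\infty$ damping
coefficient satisfies $\E_\delta(t)\leq\varphi(t)$ for all large $t$. A set
is \emph{$s$-separated} if its points have mutual distances at least $s$. We
write $\cov(Y,s)$ for the least number of closed intervals of length $s$ that
cover $Y$. The positive constants $c$ and $C$ may change from line to line,
and never depend on time or on $\delta$.

\subsection{Systems of ordinary differential equations}

For a nonempty finite set $F\subseteq(0,+\infty)$, let $\gap(F)$ be the least
distance between two points of $F\cup\{0\}$, and let
\[
\Theta(F):=\min\Big\{\sum_i\frac1{\gap(F_i)}:
\{F_i\}\text{ is a partition of }F\Big\}.
\]

\begin{thm}[System of ODEs, minimal waiting time]\label{thm:system}
There is an absolute constant $C$ such that every set $F$ of $n$ positive
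frequencies satisfies
\[
\frac{\Theta(F)}{128}\leq\tau(F)\leq C\,\Theta(F)\log\log(n+16).
\]
\end{thm}

For example, if $|\lambda_k-k|\leq1/4$ for $k=1,\ldots,n$, the waiting time
is $O(\log\log n)$, whereas the one in~\cite{GGH} has order $\log n$. Thus,
contrary to the expectation in~\cite[Section~3]{GGH}, that time can be
reduced without rationality conditions.

\subsection{Operators with arbitrary spectrum}

A closed set has zero capacity if all its compact subsets have zero
logarithmic capacity.

\begin{thm}[Characterization of superexponential decay]\label{thm:cap}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a smooth damping coefficient such that
$\E_\delta(t)e^{Rt}\to0$ for every $R>0$.
\item[(ii)] For every $R>0$ there is a damping coefficient such that
$\E_\delta(t)=O(e^{-Rt})$.
\item[(iii)] The spectrum of $A$ does not contain $0$ and has zero capacity.
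\end{enumerate}
In this case the coefficient in (ii) can be chosen smooth and periodic.
\end{thm}

Condition (iii) holds for every countable closed subset of $\re$ contained in
$(0,+\infty)$, and for some Cantor sets. It fails for spectra of positive
Hausdorff dimension.

\subsection{Operators with discrete spectrum}

In this subsection $\Lambda=\{\lambda_k\}$ with
$0<\lambda_1<\lambda_2<\cdots\to+\infty$. Multiplicities play no role, and
$N(r):=\#(\Lambda\cap(0,r])$ counts distinct frequencies. When
$\sum1/\lambda_k$ diverges, we set
\[
R_A(t):=\min\Big\{\lambda_n:\sum_{k=1}^n\frac1{\lambda_k}>t\Big\}.
\]

\begin{thm}[Best rate for a given size of the eigenvalues]\label{thm:rate}
Assume that $\sum1/\lambda_k=+\infty$.
\begin{enumerate}
\item[(1)] The rate $4\exp\big(-\frac t8R_A(\frac t{16})\big)$ is achievable.
\item[(2)] For every $\ep\in(0,1)$ there is an operator $\widetilde A$ with
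the same eigenspaces as $A$, and with $A\leq\widetilde A\leq(1+\ep)A$, for
which every damping coefficient satisfies
\[
\E_\delta(t)\geq\exp\big(-Ct\,R_A(Ct)\big)\qquad\forall t>0.
\]
The constant $C$ depends only on $\ep$.
\end{enumerate}
\end{thm}

The rate in (1) is achievable for $\widetilde A$ too, since
$R_{\widetilde A}\geq R_A$. The next two results give bounds from below for
the operator $A$ itself.

\begin{thm}[Superlinear counting function]\label{thm:power}
Let $\alpha>1$.
\begin{enumerate}
\item[(1)] If $N(r)/r$ is unbounded, then $\tau(\Lambda)=+\infty$.
\item[(2)] If $N(r)=O(r^\alpha)$, then $\exp(-ct^{\alpha/(\alpha-1)})$ is
achievable for some $c>0$.
\item[(3)] Assume that, for some $c_0,C_0>0$ and $\gamma\in(0,\alpha]$,
\[
N(r)=c_0r^\alpha+O(r^{\alpha-\gamma}),\qquad
\lambda_{k+1}-\lambda_k\geq\exp(-C_0\lambda_{k+1}^\gamma)\quad\forall k\geq1.
\]
Then $\E_\delta(t)\geq\exp(-Ct^{\alpha/(\alpha-1)})$ for all $\delta$ and all
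$t\geq1$.
\end{enumerate}
\end{thm}

\begin{thm}[Linear counting function]\label{thm:critical}
Let $\beta\in(0,1)$ and $c_0,C_0>0$.
\begin{enumerate}
\item[(1)] The rate $\exp(-\exp(\exp(ct)))$ is achievable for some $c>0$ if
\begin{equation}\label{hp:density}
\#(\Lambda\cap[a,b])\leq C_0(b-a+b^\beta)\qquad\text{whenever }1\leq a\leq b.
\end{equation}
\item[(2)] Assume that for every large integer $j$ there is a
$2^{-C_0j}$-separated set $X_j\subseteq\Lambda\cap(0,2^j]$ such that
\[
\#X_j\geq c_02^j,\qquad \cov(X_j,1)\leq C_02^{(1-\beta)j}.
\]
Then $\E_\delta(t)\geq\exp(-\exp(\exp(Ct)))$ for all $\delta$ and all
$t\geq1$.
\end{enumerate}
\end{thm}

Condition (\ref{hp:density}) follows from a Weyl law of the form
$cr+O(r^\beta)$, with or without multiplicities.
Section~\ref{sec:applications} contains an operator to which both statements
apply.

\section{Heuristics}\label{sec:heuristics}

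We borrow two ideas from~\cite{GGH}. A short and strong pulse erases the
velocity, so that two pulses at distance $\pi/(2\lambda)$ erase the frequency
$\lambda$. Moreover, a constant coefficient damps all frequencies above $R$
at the rate $e^{-Rt}$. Theorem~\ref{thm:rate}(1) is just these two ideas,
used on time intervals of doubling length.

To go further one has to erase many frequencies at once. The classical
Liouville transformation turns the damped oscillator into the eigenvalue
equation of a string, with time in the role of space. Hence the whole
spectrum of a string can be erased in a time equal to its length. By inverse
spectral theory, every small perturbation of $\omega,2\omega,\ldots,n\omega$
belongs to such a spectrum. Under (\ref{hp:density}) these progressions
absorb, in bounded total time, all frequencies between $m$ and
$m^{1+\sigma}$, for a fixed $\sigma>0$. Reaching $R$ takes $\log\log R$
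steps.

Bounds from below come from one entry of $M_\delta(T,\lambda)$. It is an
entire function of exponential type at most $T$, and it cannot be too small
on a set without having many zeros nearby. Counting zeros in this way is
customary in control theory, and capacity plays a similar role for polynomial
iterations in numerical linear algebra~\cite{DTT}. The new ingredient is
Lemma~\ref{lemma:cover}, which exploits the sign of $\delta$. Roughly
speaking, a time interval of length $\ell$ on which $\delta$ has unit
integral provides only zeros that are $1/\ell$ apart, and none below
$1/\ell$. Clusters located at very different heights therefore need disjoint
portions of time.

\section{Proofs}\label{sec:proofs}

\subsection{Construction of damping coefficients}

Items (c) and (d) below are versions of the two ideas of~\cite{GGH} recalled
above.

\begin{lemma}[Basic rules]\label{lemma:rules}\leavevmode
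\begin{enumerate}
\item[(a)] The infimum defining $\Phi(F,T)$ can be restricted to
$\delta\in C^\infty_c((0,T))$.
\item[(b)] The function $\Phi(F,\cdot)$ is nonincreasing and
submultiplicative, and
\[
\Phi(F_1\cup F_2,T_1+T_2)\leq\max\{\Phi(F_1,T_1),\Phi(F_2,T_2)\}.
\]
Moreover $\tau(F_1\cup F_2)\leq\tau(F_1)+\tau(F_2)$, and
$\tau(\omega F)=\tau(F)/\omega$ for $\omega>0$.
\item[(c)] If $F$ is bounded and $t_1,\ldots,t_n>0$, then
\[
\Phi(F,t_1+\cdots+t_n)\leq\sup_{\lambda\in F}\prod_{i=1}^n\cos^2(\lambda t_i).
\]
In particular $\tau(\{\lambda\})\leq\pi/(2\lambda)$.
\item[(d)] $\Phi([R,+\infty),T)\leq3e^{-RT}$ for every $R>0$.
\item[(e)] If $g$ is nonincreasing and $\Phi(\Lambda,T)<g(T)$ for all large
$T$, then the rate $g(t/4)$ is achievable.
\item[(f)] If $T>\tau(\Lambda)$ and $\varphi>0$ is nonincreasing, then some
smooth $\delta$ satisfies $\E_\delta(t)\leq\varphi(t)$ for all $t\geq T$.
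\end{enumerate}
\end{lemma}

\begin{proof}
Contractivity and Duhamel's formula give
$\|M_{\delta_1}(T,\lambda)-M_{\delta_2}(T,\lambda)\|
\leq2\|\delta_1-\delta_2\|_{L^1(0,T)}$ for all real $\lambda$, whence (a).
Item (b) follows by concatenating coefficients and by rescaling time.

Call \emph{pulse} the coefficient $h^{-2}$ on an interval of length $h$. Its
propagator is within $\lambda h$ of $\mathrm{diag}(1,e^{-2/h})$. Hence it
tends to $\mathrm{diag}(1,0)$ as $h\to0$, uniformly for bounded $\lambda$.
Put pulses next to the times $0,t_1,t_1+t_2,\ldots,t_1+\cdots+t_n$, and no
damping elsewhere. The propagator tends to
$\mathrm{diag}(\prod\cos(\lambda t_i),0)$, which proves (c).

For (d) take $\delta=R/2$. If $(x,y)$ solves the system in (\ref{eqn:M}),
then $\widehat E:=x^2+y^2+(R/\lambda)xy$ satisfies
$\widehat E'=-R\widehat E$. For $\lambda\geq R$ it lies between
$\frac12(x^2+y^2)$ and $\frac32(x^2+y^2)$.

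For (e), and for all large $j$, use on $[2^j,2^{j+1}]$ a coefficient as in
(a) that reduces the energy by the factor $g(2^j)$. If
$2^{j+1}\leq t<2^{j+2}$, then $\E_\delta(t)\leq g(2^j)\leq g(t/4)$. For (f),
use on $[(k-1)T,kT]$ one that reduces the energy by the factor
$\varphi((k+1)T)$.
\end{proof}

From (b) and (d) we obtain the implication
\begin{equation}\label{est:split}
\tau(\Lambda\cap[0,R))<T/2\quad\Longrightarrow\quad
\Phi(\Lambda,T)\leq3e^{-RT/2}.
\end{equation}

\begin{lemma}[Erasing the spectrum of a string]\label{lemma:string}
Let $V\in L^1(0,L)$ be real, and let $\psi$ solve $\psi''=V\psi$ with
$\psi(0)=0$ and $\psi'(0)=1$. Assume that $\psi'\geq0$ on $[0,L]$. Let $F$ be
a finite set of positive numbers whose squares are Dirichlet eigenvalues of
$-d^2/dt^2+V$ on $(0,L)$. Then $\tau(F)\leq L$.
\end{lemma}

\begin{proof}
Let $\lambda\in F$, let $s$ be the corresponding eigenfunction with
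$s'(0)=1$, and let $u:=s/\psi$. Then
\[
\psi(t)^2u'(t)=s'(t)\psi(t)-s(t)\psi'(t)=-\lambda^2\int_0^t\psi^2u.
\]
Hence $u''+2(\psi'/\psi)u'+\lambda^2u=0$, with $u(0^+)=1$, $u'(0^+)=0$ and
$u(L)=0$. Set $U:=(u,u'/\lambda)$.

Let $\delta$ be a pulse on $[0,h]$ and on $[L-h,L]$, and let
$\delta:=\psi'/\psi\geq0$ in between. As $h\to0$, the first pulse sends an
initial vector $(x_0,y_0)$ to $(x_0,0)+o(1)=x_0U(h)+o(1)$. By contractivity,
the state at time $L-h$ is $x_0U(L-h)+o(1)$. Its first component tends to
zero, and the last pulse removes the second one. Since $F$ is finite,
$\Phi(F,L)=0$.
\end{proof}

We now need the local solvability of the inverse Dirichlet
problem~\cite[Chapters~3 and~6]{PT}: for every $\ep>0$ there is $\eta>0$ such
that each real sequence with $\sum_{j\geq1}|\mu_j-j^2|^2\leq\eta$ is the
Dirichlet spectrum of $-d^2/dt^2+V$ on $(0,\pi)$, for some real $V$ with
$\|V\|_{L^2}\leq\ep$. When $\ep$ is small, $\psi'$ is uniformly close to $1$.
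Therefore there is an absolute constant $\eta_0>0$ such that, for all $n$ and
all positive $\nu_1,\ldots,\nu_n$,
\begin{equation}\label{est:progression}
\sum_{j=1}^n|\nu_j^2-j^2|^2\leq\eta_0\quad\Longrightarrow\quad
\tau(\{\nu_1,\ldots,\nu_n\})\leq\pi.
\end{equation}

\begin{lemma}[Erasing a set of bounded density]\label{lemma:loglog}
If a set $F\subseteq[1,R]$ satisfies (\ref{hp:density}), then
$\tau(F)\leq C\log\log(R+16)$, where $C$ depends only on $C_0$ and $\beta$.
\end{lemma}

\begin{proof}
Fix integers $D\geq8C_0$ and $P\geq3$ with $(P+1)\beta\leq P-2$. We claim
that
\begin{equation}\label{est:range}
\tau\big(F\cap[n^P,n^{P+1})\big)\leq\pi D
\end{equation}
for every integer $n\geq\max\{2,9/\eta_0\}$. Set $m:=n^P$, $w:=n^{P-2}$, and
$\omega_i:=m+i/D$ for $0\leq i<Dm$. A \emph{slot} is a pair $(i,j)$ with
$1\leq j\leq n$, and its position is $j\omega_i$.

Divide $[m,nm)$ into half-open windows of length $w$. Since
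$(nm)^\beta\leq w$, a window $W$ contains at most $2C_0w$ points of $F$.
Moreover $W\subseteq[km,(k+1)m)$ for some $1\leq k<n$. There are at least
$k/2$ integers $j$ with $(k+1)/2\leq j\leq k$. For each of them
$W\subseteq[jm,2jm)$, so that $W$ contains at least
$\lfloor Dw/j\rfloor\geq Dw/(2k)$ of the numbers $j\omega_i$. Thus at least
$Dw/4\geq2C_0w$ slots have their position in $W$. We can therefore assign the
points of $F\cap[m,nm)$ to distinct slots, each point to a slot in its own
window.

Fix $i$. Set $\nu_j:=\lambda/\omega_i$ if $\lambda$ is assigned to $(i,j)$,
and $\nu_j:=j$ if that slot is empty. Then $|\nu_j-j|\leq w/m=n^{-2}$, hence
$\sum_j|\nu_j^2-j^2|^2\leq9/n\leq\eta_0$. By (\ref{est:progression}) and
scaling, the frequencies with first index $i$ have waiting time at most
$\pi/\omega_i\leq\pi/m$. Summing over $i$ we obtain (\ref{est:range}).

Finally, fix $n_0$ large and set $n_{l+1}:=\lfloor n_l^{1+1/P}\rfloor$, so
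that $n_{l+1}\geq n_l^{1+1/(2P)}$. The intervals $[n_l^P,n_l^{P+1})$ leave no
holes, and $O(\log\log(R+16))$ of them cover $[n_0^P,R]$. The points of $F$
below $n_0^P$ are bounded in number, and each needs a time at most $\pi/2$.
\end{proof}

\subsection{Obstructions to decay}

In this subsection we fix $T>0$ and a damping coefficient $\delta$. Let
$f(\lambda)$ be the upper left entry of $M_\delta(T,\lambda)$, and let $Z$ be
the set of its positive zeros. Then
\begin{equation}\label{est:E-f}
\E_\delta(T)\geq\sup_{\lambda\in\Lambda}|f(\lambda)|^2.
\end{equation}

\begin{lemma}[Small values need nearby zeros]\label{lemma:entire}
For every $r>0$, the function $f$ has at most $Tr$ zeros in $(0,r]$. For
$0<\lambda\leq b$ it satisfies
\begin{equation}\label{est:potential}
-\log|f(\lambda)|\leq2Tb+\sum_{z\in Z,\ z\leq2b}\log\frac{2b}{|\lambda-z|}.
\end{equation}
In both statements zeros are counted with multiplicity.
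\end{lemma}

\begin{proof}
We have $f(\lambda)=u(T)$, where $u''+2\delta u'+\lambda^2u=0$, $u(0)=1$ and
$u'(0)=0$. Thus $f$ is entire and even, and $f(0)=1$. The energy estimate for
(\ref{eqn:M}) gives $|f(\lambda)|\leq e^{T|\mathrm{Im}\,\lambda|}$. If
$f(\lambda)=0$ and $\rho(t):=\exp(2\int_0^t\delta)$, then
$\lambda^2\int_0^T\rho|u|^2=\int_0^T\rho|u'|^2$, so $\lambda$ is real.
Hadamard's theorem yields $f(\lambda)=\prod_{z\in Z}(1-\lambda^2/z^2)$.

Let $n(s)$ count the zeros in $(0,s]$. By Jensen's formula,
\begin{equation}\label{est:jensen}
\int_0^r\frac{n(s)}s\,ds\leq\frac{Tr}\pi.
\end{equation}
Using this with $er$ in place of $r$ we find $n(r)\leq eTr/\pi\leq Tr$.
Consequently $\sum_{z>2b}z^{-2}\leq T/b$. To obtain (\ref{est:potential}),
use $-\log(1-\lambda^2/z^2)\leq2b^2/z^2$ for $z>2b$, and
$|1-\lambda^2/z^2|\geq|\lambda-z|/(2b)$ for $z\leq2b$.
\end{proof}

\begin{lemma}[Zeros near half of a finite set]\label{lemma:shadow}
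Let $0<r\leq b$ and $B>0$. Let $X\subseteq(0,b]$ be nonempty and
$2r$-separated, with
\begin{equation}\label{hp:spread}
\int_r^{2b}\#\{x\in X:|x-z|\leq s\}\,\frac{ds}s\leq B\,\#X
\qquad\forall z\in\re.
\end{equation}
If $\max_X|f|^2<\exp(-(4+8B)Tb)$, then there is $Y\subseteq Z\cap(0,2b]$,
contained in the $r$-neighborhood of $X$, such that $\#X/2\leq\#Y\leq\#X$.
\end{lemma}

\begin{proof}
Let $X'$ be the set of points of $X$ at distance at least $r$ from $Z$. For
each zero $z\leq2b$, the sum $\sum_{x\in X'}\log(2b/|x-z|)$ is at most the
integral in (\ref{hp:spread}). If $\#X'\geq\#X/2$, averaging
(\ref{est:potential}) over $X'$ gives $-\log\max_X|f|\leq2Tb+4BTb$, against
the assumption. Hence $\#X'<\#X/2$. Now choose a zero at distance less than
$r$ from each point of $X\setminus X'$. These zeros are distinct.
\end{proof}

Cut $[0,T]$ into consecutive intervals of positive length, called
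\emph{pieces}, on each of which $\delta$ has integral $1$, except that on the
last one the integral may be smaller. Let
$\ell_1\geq\ell_2\geq\cdots$ be their lengths, rearranged in nonincreasing
order. Note that $\sum\ell_i=T$.

\begin{lemma}[Covering inequality for zeros]\label{lemma:cover}
For every $b>0$ and every $Y\subseteq Z\cap(0,b]$,
\[
\#Y\leq8\sum_{i:\ \ell_i\geq1/(4b)}\cov(Y,1/\ell_i).
\]
\end{lemma}

\begin{proof}
We use Pr\"ufer's polar coordinates, as in~\cite{GG}. The angle of a solution
$(\varrho\cos\theta,-\varrho\sin\theta)$ of the system in (\ref{eqn:M})
satisfies
\[
\theta'=\lambda-\delta(t)\sin2\theta.
\]
For an interval $J=[s,t]$, let $\theta_J(\lambda)$ be the value at $t$ of the
solution with $\theta(s)=0$. It is continuous and strictly increasing in
$\lambda$, and $\theta_J(0)=0$. The zeros of $f$ are the points where
$\theta_{[0,T]}\in\pi/2+\pi\mathbb Z$. The flow preserves order and commutes
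with translation by $\pi$. Hence, for adjacent intervals $J',J''$ and for any
piece $J$,
\begin{equation}\label{est:angle}
|\theta_{J'\cup J''}-\theta_{J'}-\theta_{J''}|\leq\pi,\qquad
\big|\theta_J(\lambda)-\lambda|J|\big|\leq1.
\end{equation}

\emph{Short pieces.} Let $J$ be an interval made of pieces shorter than
$1/(4b)$. We claim that $\theta_J(b)<\pi/3$. Otherwise, on some
$[t_1,t_2]\subseteq J$, the angle goes from $\pi/6$ to $\pi/3$ while staying
between these values. There $\sin2\theta\geq1/2$. For some integer $q\geq0$,
the interval $[t_1,t_2]$ contains $q$ pieces with unit integral and is
covered by at most $q+2$ pieces of $J$. This gives the contradiction
\[
\frac\pi6\leq b(t_2-t_1)-\frac12\int_{t_1}^{t_2}\delta
\leq\frac{q+2}4-\frac q2\leq\frac12.
\]

\emph{Long pieces.} Let $n$ be the number of indices with
$\ell_i\geq1/(4b)$. If $n=0$, the claim shows that $Y$ is empty. So we may
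assume that $n\geq1$ and $Y\neq\emptyset$.

Remove the $i$ longest pieces from $[0,T]$. What remains consists of at most
$i+1$ maximal intervals $J$. Let $m_i$ be the sum of the corresponding
positive measures $d\theta_J(\lambda)$ on $[0,b]$. The removal of the $i$-th
piece splits one interval into at most three parts, one of which is the
piece. Applying (\ref{est:angle}) at both endpoints of an interval
$I\subseteq[0,b]$, we find
\[
m_{i-1}(I)\leq m_i(I)+\ell_i|I|+2+4\pi.
\]

Let $c_i:=\cov(Y,1/\ell_i)$ and
$Y_i:=\{x\in[0,b]:\mathrm{dist}(x,Y)\leq1/\ell_i\}$. This set has at most
$c_i$ components and measure at most $3c_i/\ell_i$. Therefore
$m_{i-1}(Y_i)\leq m_i(Y_i)+18c_i$. Since $Y_i\subseteq Y_{i+1}$, iteration
and the claim give
\[
m_0(Y_1)\leq m_n([0,b])+18\sum_{i=1}^nc_i
\leq\frac{(n+1)\pi}3+18\sum_{i=1}^nc_i.
\]
Finally $\#Y\leq c_1+m_0(Y_1)/\pi$. This proves the lemma, because each
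$c_i\geq1$ and $1+2/3+18/\pi<8$.
\end{proof}

\subsection{Proofs of the abstract results}

\subsubsection*{Proof of Theorem~\ref{thm:system}}

Take an optimal partition $\{F_i\}$. The set $F_i/\gap(F_i)$ is
$1$-separated and lies in $[1,+\infty)$. Its part in $[1,n]$ has waiting time
at most $C\log\log(n+16)$ by Lemma~\ref{lemma:loglog}. The rest has waiting
time at most $\pi/2$ by Lemma~\ref{lemma:rules}(b,c). Scaling and summing
over $i$ we obtain the bound from above.

Now let $T>\tau(F)$. We can choose $\delta$ so that $\max_F|f|$ is
arbitrarily small. By Lemma~\ref{lemma:entire}, we then find a set $Y$ of $n$
zeros, one arbitrarily close to each point of $F$. Since $\Theta$ is a
continuous function of $n$ distinct positive points, it suffices to prove
that $\Theta(Y)\leq128T$.

Consider the intervals
$I_{i,k}:=[k/\ell_i,(k+1)/\ell_i)\cap[1/(4\ell_i),+\infty)$, with $k\geq0$.
Let $Y'\subseteq Y$ be nonempty, and let $b:=\max Y'$. If
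$\ell_i\geq1/(4b)$, the number of indices $k$ such that $I_{i,k}$ meets $Y'$
is at least
\[
\max\{1,\cov(Y',1/\ell_i)-1\}\geq\tfrac12\cov(Y',1/\ell_i).
\]
By Lemma~\ref{lemma:cover}, $Y'$ meets $I_{i,k}$ for at least $\#Y'/16$ pairs
$(i,k)$. Hall's marriage theorem then assigns to each $y\in Y$ a pair with
$y\in I_{i,k}$, each pair being used at most $16$ times. Separating even and
odd $k$, we divide the points with first index $i$ into at most $32$ sets
with gap at least $1/(4\ell_i)$. Thus $\Theta(Y)\leq128\sum\ell_i=128T$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:cap}}

The square root is locally bi-Lipschitz on $(0,+\infty)$, so in (iii) we may
replace the spectrum of $A$ by $\Lambda$. Clearly (i) implies (ii).

Assume (ii). Then $0\notin\Lambda$, by (\ref{est:E-f}) and $f(0)=1$. Suppose
that a compact set $F\subseteq\Lambda\cap(0,b]$ has positive capacity. By
Frostman's theorem~\cite[Section~3.3]{Ra}, its equilibrium probability
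measure $\mu$ satisfies $\int\log|\lambda-z|\,d\mu(\lambda)\geq\log\capa F$
for all $z$. Integrating (\ref{est:potential}) we obtain
\[
\E_\delta(T)\geq\exp\Big(-4b\Big(1+\log\frac{2b}{\capa F}\Big)T\Big)
\]
for all $\delta$ and $T$. This contradicts (ii), and hence (iii) holds.

Assume (iii). Let $a:=\min\Lambda>0$, let $R>a$, and let
$F:=\Lambda\cap[a,R]$. Since $\capa F=0$, for every $\ep>0$ there are
$n\geq1$ and $z_1,\ldots,z_n\in F$ such that $\prod|\lambda-z_i|\leq\ep^n$ on
$F$ (Fekete polynomials, see~\cite[Section~5.5]{Ra}). Apply
Lemma~\ref{lemma:rules}(c) with $t_i:=\pi/(2z_i)$, and observe that
$|\cos(\lambda t_i)|\leq\frac\pi{2a}|\lambda-z_i|$. With $T:=n\pi/(2a)$ we
get
\[
\Phi(F,T)\leq\Big(\frac{\pi\ep}{2a}\Big)^{2n}\leq e^{-RT},
\]
provided that $\ep$ is small in terms of $a$ and $R$. By items (b) and (d),
$\Phi(\Lambda,2kT)\leq3e^{-RkT}$ for all $k\geq1$. Since $R$ is arbitrary,
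$\Phi(\Lambda,t)$ decays faster than every exponential. Item (e), with
$g(t):=\Phi(\Lambda,t)+e^{-t^2}$, gives (i).

For a periodic coefficient in (ii), choose $T$ with
$\Phi(\Lambda,T)<e^{-RT}$ and repeat a coefficient given by item (a).\qed

\subsubsection*{Proof of Theorem~\ref{thm:rate}}

If $R:=R_A(T/4)$, the frequencies smaller than $R$ have waiting time at most
$\pi T/8<T/2$. Statement (1) follows from (\ref{est:split}) and
Lemma~\ref{lemma:rules}(e). In the proof of (2), constants depend only
on~$\ep$.

\topic{Construction of the operator}

We move the frequencies onto small Cantor sets. Let
\[
K_n:=\Big\{\sum_{i=1}^ne_i4^{-i}:e_i\in\{0,1\}\Big\},\qquad K_0:=\{0\}.
\]
For $0\leq l\leq n$, the set $K_n$ consists of $2^l$ groups of $2^{n-l}$
points. Each group has diameter at most $4^{-l}/3$, and their minima are
$4^{-l}$-separated.

Set $q:=(1+\ep)^{1/4}$, $b_j:=\lambda_1q^{j+1}$ and $d_j:=b_j-b_{j-1}$. For
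$j\geq1$, let $N_j$ be the number of frequencies in $[b_{j-2},b_{j-1})$. We
ignore indices with $N_j=0$. Let $n=n(j)$ be the least integer such that
$2^n\geq N_j$, and choose $X_j\subseteq b_{j-1}+d_jK_n$ with $N_j$ elements.
Replace those frequencies, in increasing order, by the points of $X_j$. Each
frequency is multiplied by a factor in $[1,q^2]$, and this defines
$\widetilde A$.

Let $r_j:=d_j4^{-n}/2$. The set $X_j$ is $2r_j$-separated. For $s\geq r_j$,
an interval of length $2s$ contains at most $CN_j(s/d_j)^{1/2}$ of its
points. As $b_j/d_j=q/(q-1)$, condition (\ref{hp:spread}) holds for $X_j$,
$r_j$, $b_j$ with a constant $B$ independent of $j$.

\topic{Estimates}

Fix $\delta$, $T$ and $J$, and suppose that for the operator $\widetilde A$
\begin{equation}\label{hp:too-fast}
\E_\delta(T)<\exp(-(4+8B)Tb_J).
\end{equation}
For $j\leq J$, Lemma~\ref{lemma:shadow} gives
$Y_j\subseteq Z\cap(0,2b_j]$, within distance $r_j$ of $X_j$, with
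$N_j/2\leq\#Y_j\leq2^n$. We have $\cov(Y_j,2d_j4^{-l})\leq2^l$ for every
$l\geq0$: use the groups if $l\leq n$, and single points if $l>n$. Hence
$\cov(Y_j,s)\leq C(b_j/s)^{1/2}$ for $0<s\leq8b_j$. By
Lemma~\ref{lemma:cover},
\[
\sum_{j\leq J}\frac{N_j}{b_j}
\leq C\sum_i\ell_i^{1/2}\sum_{j:\ b_j\geq1/(8\ell_i)}b_j^{-1/2}
\leq C_1\sum_i\ell_i=C_1T,
\]
with $C_1$ independent of $J$. Since $q^2\leq2$, it follows that
$\sum_{\lambda_k<b_{J-1}}1/\lambda_k\leq2C_1T$.

This is false if $J$ is the index such that
$R_A(2C_1T)\in[b_{J-2},b_{J-1})$. For this index (\ref{hp:too-fast}) must
fail, and $b_J\leq2R_A(2C_1T)$. This proves (2).\qed

\subsubsection*{Proof of Theorem~\ref{thm:power}}

A finite set $F\subseteq(0,r]$ has at most $r/\gap(F)$ points. Hence
$\Theta(\Lambda\cap(0,r])\geq N(r)/r$, and (1) follows from
Theorem~\ref{thm:system}.

In case (2), summation by parts gives
$\sum_{\lambda_k\leq R}1/\lambda_k\leq CR^{\alpha-1}$. Apply
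(\ref{est:split}) with $R:=cT^{1/(\alpha-1)}$, and then
Lemma~\ref{lemma:rules}(e).

For (3), let $T\geq1$ and $b:=KT^{1/(\alpha-1)}$, where the constant $K\geq1$
is so large that $N(b)\geq c_0b^\alpha/2>4Tb$. The set $X:=\Lambda\cap(0,b]$
is $2r$-separated, with $2r:=\exp(-C_0b^\gamma)$. An interval of length $2s$
contains at most $C(s/b+b^{-\gamma})\#X$ of its points. Since
$\log(2b/r)\leq Cb^\gamma$, condition (\ref{hp:spread}) holds with $B$
independent of $T$. The conclusion of Lemma~\ref{lemma:shadow} is impossible,
because $f$ has at most $2Tb<\#X/2$ zeros in $(0,2b]$. Therefore
$\E_\delta(T)\geq\exp(-(4+8B)Tb)$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:critical}}

There are finitely many frequencies below $1$. Thus Lemma~\ref{lemma:loglog}
allows us to apply (\ref{est:split}) with $R:=\exp(\exp(cT))$, for small $c$
and all large $T$. Lemma~\ref{lemma:rules}(e) gives (1).

For (2), condition (\ref{hp:spread}) trivially holds for $X_j$ with $b:=2^j$,
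$2r:=2^{-C_0j}$ and $B:=\log(2b/r)\leq Cj$. Let $T\geq1$, and suppose that
\begin{equation}\label{hp:too-fast-2}
\E_\delta(T)<\exp(-C_1TJ2^J),
\end{equation}
where $C_1$ is a large constant and $J$ will be chosen below. For all large
$j\leq J$, Lemma~\ref{lemma:shadow} gives $Y_j\subseteq Z\cap(0,2^{j+1}]$,
within distance $1$ of $X_j$, with $\#Y_j\geq c_02^{j-1}$. For
$\ell\geq2^{-j-3}$ we have both
\[
\cov(Y_j,1/\ell)\leq C2^j\ell,\qquad
\cov(Y_j,1/\ell)\leq C2^{(1-\beta)j}(1+\ell).
\]
In Lemma~\ref{lemma:cover} we use the second bound for the pieces with
$\ell_i\geq2^{-\beta j/2}$, of which there are at most $T2^{\beta j/2}$, and
the first bound for the others. After division by $2^j$ we obtain
\begin{equation}\label{est:scale}
1\leq C_2T2^{-\beta j/2}
+C_2\sum_{i:\ 2^{-j-3}\leq\ell_i<2^{-\beta j/2}}\ell_i.
\end{equation}

Choose a large $j_0\leq C\log(2+T)$ such that the first term is at most $1/2$
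for $j\geq j_0$. Fix an integer $Q\geq8/\beta$, and set
$L:=\lceil2C_2T\rceil$ and $J:=j_0Q^L$. For $j=j_0,j_0Q,\ldots,j_0Q^L$ the
ranges of $\ell_i$ in (\ref{est:scale}) are pairwise disjoint. Adding these
inequalities we get $(L+1)/2\leq C_2T$, which is false. Hence
(\ref{hp:too-fast-2}) fails for this $J$. Since $J\leq e^{CT}$, the proof is
complete.\qed

\section{Applications to PDEs}\label{sec:applications}

Let $\Omega\subseteq\re^d$ be a smooth bounded domain, and let
$p,q\in L^\infty(\Omega)$ be nonnegative. As in~\cite{GGH}, we consider
\begin{align}
u_{tt}-\Delta u+p(x)u+2\delta(t)u_t&=0,\label{eqn:wave}\\
u_{tt}+\Delta^2u+q(x)u+2\delta(t)u_t&=0.\label{eqn:plate}
\end{align}
The boundary condition is $u=0$ for the first equation, and either
$u=\Delta u=0$ (hinged) or $u=|\nabla u|=0$ (clamped) for the second.

We use Weyl's law with remainder (see~\cite{Se} and~\cite[Section~1.2]{SV}).
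Counted with multiplicity, the number of frequencies up to $r$ is
\begin{equation}\label{est:weyl}
cr^d+O(r^{d-1})\ \text{ for (\ref{eqn:wave})},\qquad
cr^{d/2}+O(r^{(d-1)/2})\ \text{ for (\ref{eqn:plate})}.
\end{equation}
Bounded potentials move eigenvalues by bounded amounts, and so they do not
affect these formulae. The table summarizes this section, with constants
omitted.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c||c|c|c|}
\hline
\text{Eq.}&d&\text{Rate in \cite{GGH}}&\text{New rate}&\text{Optimality}\\
\hline\hline
(\ref{eqn:wave})&1&\exp(-t^2/\log t)&\text{any}&\text{sharp waiting time}\\
\hline
(\ref{eqn:wave})&\geq2&\exp(-t^{2d/(2d-1)})&\exp(-t^{d/(d-1)})&
\text{every $\Omega$, almost every $p$}\\
\hline
(\ref{eqn:plate})&2&\exp(-t^2/\log t)&\exp(-\exp(\exp t))&
\text{example on the sphere}\\
\hline
(\ref{eqn:plate})&\geq3&\exp(-t^{d/(d-1)})&\exp(-t^{d/(d-2)})&
\text{almost every box}\\
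\hline
\end{array}
\]

\subsection{The wave equation}

\begin{thm}[String, any given decay rate]\label{thm:string}
For equation (\ref{eqn:wave}) on $(0,L)$ we have $\tau(\Lambda)=L$, for every
$p$.
\end{thm}

\begin{proof}
Lemma~\ref{lemma:string} applies with $V:=p$, since $p\geq0$ implies
$\psi'\geq1$. For $T>L$, items (b) and (d) of Lemma~\ref{lemma:rules} then
give $\Phi(\Lambda,T)\leq3e^{-R(T-L)/2}$ for every $R$. Thus
$\tau(\Lambda)\leq L$.

Conversely, let $\Phi(\Lambda,T)=0$. By Montel's theorem, the functions $f$
of a minimizing sequence have an entire limit point. It equals $1$ at the
origin, is bounded by $e^{T|\mathrm{Im}\,\lambda|}$, and vanishes on
$\pm\Lambda$. Hence (\ref{est:jensen}) holds with $N(s)$ in place of $n(s)$.
Since $N(s)\sim Ls/\pi$, we get $L\leq T$.
\end{proof}

In higher dimension we perturb the potential at random. Let $\mathcal D_n$ be
the family of half-open dyadic cubes of side $2^{-n}$ contained in $\Omega$.
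Given $\ep>0$ and independent variables $\omega_Q$, uniform in $[0,1]$, we
set
\[
p_\omega:=p+\ep\sum_{n\geq1}2^{-n}\sum_{Q\in\mathcal D_n}\omega_Q\mathbf 1_Q,
\qquad\text{so that }p\leq p_\omega\leq p+\ep.
\]

\begin{thm}[Wave equation, optimal rate]\label{thm:wave}
Let $d\geq2$, and let $\Omega$, $p$ and $\ep$ be arbitrary as above.
\begin{enumerate}
\item[(1)] The rate $\exp(-ct^{d/(d-1)})$ is achievable for (\ref{eqn:wave}),
for some $c>0$.
\item[(2)] For almost every $\omega$ there is $C$ such that, for the equation
with potential $p_\omega$, every damping coefficient satisfies
\[
\E_\delta(t)\geq\exp(-Ct^{d/(d-1)})\qquad\forall t\geq1.
\]
\end{enumerate}
\end{thm}

Some exceptional potentials must be allowed. In the unit ball with $p=0$, the
distinct frequencies are the Bessel zeros $j_{l+d/2-1,k}\geq c(l+k)$. Hence
$N(r)=O(r^2)$, and $\exp(-ct^2)$ is achievable in every dimension.

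The proof of (2) is a quantitative form of the generic simplicity of
eigenvalues~\cite{Uh}. It uses the following case of a theorem of Burq and
Moyano~\cite[Theorem~1]{BM}. Let $\kappa$ be positive and Lipschitz on
$\overline\Omega$. There is $C$ such that every Dirichlet eigenfunction $v$
of $-\kappa^{-1}\mathrm{div}(\kappa\nabla\,\cdot\,)$ with eigenvalue at most
$\lambda^2$ satisfies
\begin{equation}\label{est:BM}
\|v\|_{L^\infty(\Omega)}\leq Ce^{C\lambda}\|v\|_{L^1(S)}
\end{equation}
for all measurable $S\subseteq\Omega$ with $|S|\geq|\Omega|/3$.

\subsubsection*{Proof of Theorem~\ref{thm:wave}}

Statement (1) follows from (\ref{est:weyl}) and Theorem~\ref{thm:power}(2).
Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $-\Delta+p_\omega$, with
multiplicity, and let $\phi_k$ be real orthonormal eigenfunctions. By
(\ref{est:weyl}) and Theorem~\ref{thm:power}(3), with $\alpha=d$ and
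$\gamma=1$, it is enough to prove that almost surely there is $C$ such that
\begin{equation}\label{est:gaps}
\mu_{k+1}-\mu_k\geq\exp(-C\sqrt{\mu_{k+1}})\qquad\forall k\geq1.
\end{equation}

\topic{Second differences are small}

Let $G_k(V)$ be the sum of the first $k$ Dirichlet eigenvalues of
$-\Delta+V$. By Ky Fan's principle, it is the minimum of
$\sum_{i\leq k}\int(|\nabla v_i|^2+Vv_i^2)$ over $L^2$-orthonormal families
in $H^1_0(\Omega)$. Hence $g(s):=G_k(V+s\mathbf 1_Q)$ is concave, with slope
in $[0,k]$, and so
\[
\int_\re\big(2g(s)-g(s+h)-g(s-h)\big)\,ds
=h^2\big(g'(-\infty)-g'(+\infty)\big)\leq kh^2.
\]
For $Q\in\mathcal D_n$ and $h\in\{1,1/2,1/4,\ldots\}$ we set
\[
D_{k,Q,h}:=2G_k(p_\omega)-G_k(p_\omega+h\mathbf 1_Q)
-G_k(p_\omega-h\mathbf 1_Q)\geq0.
\]
Integrating first in $\omega_Q$, we see that its expectation is at most
$kh^22^n/\ep$. Since $\#\mathcal D_n\leq2^{dn}|\Omega|$, the sum of
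$k^{-3}2^{-(d+2)n}h^{-3/2}D_{k,Q,h}$ over all $k,n,Q,h$ has finite
expectation. Thus almost surely there is $C$ such that
\begin{equation}\label{est:D}
D_{k,Q,h}\leq Ck^32^{(d+2)n}h^{3/2}\qquad\text{for all }k,n,Q,h.
\end{equation}
From now on we fix such an $\omega$, and constants may depend on it.

\topic{A small gap forces a large second difference}

Test one of the two quantities $G_k(p_\omega\pm h\mathbf 1_Q)$ with the
family $\phi_1,\ldots,\phi_{k-1},(\phi_k+\phi_{k+1})/\sqrt2$, and the other
with $\phi_1,\ldots,\phi_{k-1},(\phi_k-\phi_{k+1})/\sqrt2$. Adding the
results, and choosing the better of the two pairings, we obtain
\begin{equation}\label{est:trial}
\mu_{k+1}-\mu_k\geq2h\Big|\int_Q\phi_k\phi_{k+1}\Big|-D_{k,Q,h}.
\end{equation}

\topic{Choice of the cube}

Let $\lambda:=\sqrt{\mu_{k+1}}$. Since $\lambda\geq\sqrt{\mu_1}>0$, constants
and fixed powers of $\lambda$ are bounded by $e^{C\lambda}$. Let $w$ solve
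$-\Delta w+p_\omega w=0$ with $w=1$ on $\partial\Omega$. By elliptic
regularity and the maximum principle, $w$ is $C^1$ and positive on
$\overline\Omega$. The functions $\phi_j/w$ are eigenfunctions as in
(\ref{est:BM}), with $\kappa=w^2$ and eigenvalues $\mu_j$.

It follows that, for large $C_1$, the sets
$\{|\phi_k|\leq e^{-C_1\lambda}\}$ and
$\{|\phi_{k+1}|\leq e^{-C_1\lambda}\}$ have measure less than $|\Omega|/3$.
Take a point of $\Omega$ outside both. By iterated $W^{2,r}$ estimates, the
two eigenfunctions, extended by zero, have Lipschitz constants at most
$C(1+\lambda)^C$. So this point lies in a dyadic cube $Q$ of side
$2^{-n}\geq e^{-C\lambda}$, with $n\geq1$, on which both have constant sign
and modulus at least $e^{-C_1\lambda}/2$. In particular $Q\in\mathcal D_n$.

Since $k\leq C\lambda^d$, estimates (\ref{est:D}) and (\ref{est:trial}) give
\[
\mu_{k+1}-\mu_k\geq2he^{-C_2\lambda}-e^{C_2\lambda}h^{3/2}.
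\]
Choose a dyadic $h$ with $e^{-4C_2\lambda}/2<h\leq e^{-4C_2\lambda}$. The
right-hand side is then at least $he^{-C_2\lambda}$, which proves
(\ref{est:gaps}).\qed

\subsection{The plate equation}

The new rates for (\ref{eqn:plate}) in the table hold for every $\Omega$,
every $q$, and both boundary conditions. Indeed, by (\ref{est:weyl}),
Theorem~\ref{thm:critical}(1) applies with $\beta=1/2$ when $d=2$, and
Theorem~\ref{thm:power}(2) applies with $\alpha=d/2$ when $d\geq3$. It
remains to justify the last column.

\topic{Boxes}

For the hinged plate on $\prod_{i=1}^d(0,L_i)$, with $q=0$ and $d\geq3$, the
frequencies are $\sum a_in_i^2$, where $a_i:=\pi^2/L_i^2$ and $n_i\geq1$.
Counting lattice points gives (\ref{est:weyl}). By the Borel--Cantelli lemma,
almost every $a$ satisfies $|a\cdot m|\geq c|m|^{-d}$ for some $c>0$ and all
$m\in\mathbb Z^d\setminus\{0\}$. Then the frequencies are simple, and
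$\lambda_{k+1}-\lambda_k\geq c\lambda_{k+1}^{-d}$.
Theorem~\ref{thm:power}(3), with $\gamma=1/2$, yields
$\E_\delta(t)\geq\exp(-Ct^{d/(d-2)})$ for all $\delta$ and $t\geq1$.

\topic{The sphere}

Let $A:=\Delta^2+1+x_3^2$ on the unit sphere of $\re^3$. It preserves each
space spanned by the normalized spherical harmonics $Y_l^m$ with fixed $m$.
There the eigenvalues $l^2(l+1)^2$ of $\Delta^2$, with $l\geq|m|$, are simple
and at distance at least $4l^3$ from the others. The perturbation has norm at
most $2$. Hence the eigenvalues of $A$ are
\[
\lambda_{l,m}^2=l^2(l+1)^2+1+\frac{2l^2+2l-1-2m^2}{(2l-1)(2l+3)}+O(l^{-3}),
\]
uniformly in $|m|\leq l$. Here the fraction is the classical value of
$\int x_3^2|Y_l^m|^2$.

For large $l$, all the $\lambda_{l,m}$ lie in $[l(l+1),l(l+1)+1]$, and those
with $0\leq m\leq l$ are $cl^{-4}$-separated. Thus the number of frequencies
up to $r$, with multiplicity, is $r+O(r^{1/2})$, as for a planar plate. Let
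$X_j$ be the set of all $\lambda_{l,m}\leq2^j$ with $0\leq m\leq l$ and $l$
larger than a fixed constant. Then both parts of Theorem~\ref{thm:critical}
apply with $\beta=1/2$. Consequently $\exp(-\exp(\exp(ct)))$ is achievable,
and every damping coefficient satisfies
$\E_\delta(t)\geq\exp(-\exp(\exp(Ct)))$ for $t\geq1$.

\end{document}
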